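\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q^2}}
\newcommand{\ev}[1]{\big\langle #1\big\rangle}
\newcommand{\Na}[1]{\textup{\textsf{(N#1)}}}

\title{A short proof of the partition identities of Nandi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Nandi's three partition identities of modulus 14, together with
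their double sum forms, by showing that three triples of polynomials
satisfy the same first order recurrence. All calculations are done by hand.
The only results quoted are Euler's identities, the $q$-binomial theorem
and the quintuple product identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rogers--Ramanujan type identities}

For a partition $\la=(\la_1\ge\la_2\ge\cdots)$, let $|\la|$ be the sum of
its parts, $\ell(\la)$ their number, and $m_i(\la)$ the number of parts
equal to $i$. We use the notation
\[
 (y_1,\dots,y_k;q)_n=\prod_{i=1}^k\prod_{0\le j<n}(1-y_iq^j),
 \qquad
 \qb{n}{j}=\frac{(q^2;q^2)_n}{(q^2;q^2)_j(q^2;q^2)_{n-j}},
\]
where the last symbol is $0$ unless $0\le j\le n$.

The first Rogers--Ramanujan identity says that the partitions with gaps at
least $2$ have generating function $1/(q,q^4;q^5)_\infty$. One of Schur's
proofs \cite{Schur} has the following pattern.
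\begin{itemize}
\item[(Step 1)] Approximate the generating function by polynomials, and
find a recurrence for them.
\item[(Step 2)] Check that certain alternating sums of Gaussian
polynomials obey the same recurrence.
\item[(Step 3)] Pass to the limit and factor the resulting theta series.
\end{itemize}
Our purpose is to show that Nandi's identities yield to the same three
steps, once the right polynomials are chosen.

\subsection{Nandi's identities}

By a \emph{run} of a sequence we mean a block of consecutive terms.
A \emph{prefix} is a run starting at the first term.

\begin{defi}
The set $\cN$ consists of the partitions $\la$ with the following
properties, where $i$ is any index for which the parts involved exist:
\begin{itemize}
\item[\Na1] $\la_i-\la_{i+1}\ne1$;
\item[\Na2] $\la_i-\la_{i+2}\ge3$;
\item[\Na3] if $\la_i-\la_{i+2}=3$, then $\la_i>\la_{i+1}$;
\item[\Na4] if $\la_i-\la_{i+2}=3$ and $\la_i$ is odd, then
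 $\la_{i+1}>\la_{i+2}$;
\item[\Na5] if $\la_i-\la_{i+2}=4$ and $\la_i$ is odd, then
 $\la_i>\la_{i+1}>\la_{i+2}$;
\item[\Na6] the sequence $(\la_1-\la_2,\dots,\la_{\ell(\la)-1}-\la_{\ell(\la)})$
 has no run $(3,2,\dots,2,3,0)$, with zero or more $2$'s.
\end{itemize}
Its subsets $\cN_1,\cN_2,\cN_3$ are cut out by the conditions
\begin{itemize}
\item[$\cN_1$:] $m_1(\la)=0$;
\item[$\cN_2$:] $m_1(\la),m_2(\la),m_3(\la)\le1$;
\item[$\cN_3$:] $m_1(\la)=m_3(\la)=0$, $m_2(\la)\le1$, and $\la$ has no
 run $(2k+3,2k,2k-2,\dots,4,2)$ with $k\ge1$.
\end{itemize}
\end{defi}

Throughout the paper,
\[
 (b,\sigma,\tau)=(3,0,0),\ (1,0,1),\ (5,1,1)
 \quad\text{for } a=1,2,3 \text{ respectively},
\]
and
\[
 N_a:=\sum_{i,j\ge0}
 \frac{(-1)^jq^{\binom i2+2\binom j2+2ij+(1+\sigma)i+(1+2\tau)j}}
      {(q;q)_i(q^2;q^2)_j}.
\]

\begin{theo}[{Takigiku--Tsuchioka \cite[Theorem 1.3]{TT}}]\label{theo:main}
The following identities hold:
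\begin{alignat*}{2}
 \sum_{\la\in\cN_1}q^{|\la|}
 &=\frac1{(q^2,q^3,q^4,q^{10},q^{11},q^{12};q^{14})_\infty}&&=N_1,\\
 \sum_{\la\in\cN_2}q^{|\la|}
 &=\frac1{(q,q^4,q^6,q^8,q^{10},q^{13};q^{14})_\infty}&&=N_2,\\
 \sum_{\la\in\cN_3}q^{|\la|}
 &=\frac1{(q^2,q^5,q^6,q^8,q^9,q^{12};q^{14})_\infty}&&=N_3.
\end{alignat*}
\end{theo}

Nandi \cite{Nandi} conjectured the first equality in each line while
studying the level 4 standard modules of $A_2^{(2)}$. The proof in
\cite{TT} obtains seven $q$-difference equations from a finite automaton
found by computer. For each $a$, an elimination algorithm turns them into
one equation of order five. This equation is solved by three successive
substitutions, and the solution is evaluated by an identity of Slater
\cite{Slater}.

Later work builds on the same equations. Baker, Kanade, Russell and
Sadowski \cite{BKRS} used them in a computer-assisted proof of quadruple
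sum formulas. Takigiku and Tsuchioka \cite{TT2} found other quadruple sums
for $\cN_1$ and $\cN_3$. They match these with the partitions by comparing
automatically computed $q$-difference equations, and evaluate them by the
Bailey lattice and the quintuple product identity.

\subsection{A polynomial refinement}

Let $\vep(r)=1,1,0,-1,-1,0$ for $r\equiv0,1,2,3,4,5\pmod 6$ respectively.
Any term with a vanishing factor $\vep(r)$ is read as $0$, so that no
fractional power of $q$ will occur. For $n\ge0$ and $a=1,2,3$, put
\begin{align*}
 P^{(a)}_n&:=\sum_{\la\in\cN_a,\ \ell(\la)\le n}
   q^{|\la|}\frac{(q^2;q^2)_n}{(q^2;q^2)_{n-\ell(\la)}},\\
 Q^{(a)}_n&:=\sum_{r\in\bbZ}\vep(r)\,q^{7r(r-1)/3+br}\qb{2n}{n+r},\\
 S^{(a)}_n&:=\sum_{j=0}^n(-1)^jq^{j^2+2\tau j}
   (-q^{2j+1+\sigma};q)_{2n-2j}\qb nj.
\end{align*}

\begin{theo}\label{theo:finite}
For $a=1,2,3$ and $n\ge0$, we have $P^{(a)}_n=Q^{(a)}_n=S^{(a)}_n$.
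\end{theo}

Theorem \ref{theo:main} is the limit $n\to\infty$. To prove Theorem
\ref{theo:finite} we show that each of the triples $(P_n^{(a)})_{a}$,
$(Q_n^{(a)})_{a}$, $(S_n^{(a)})_{a}$ is a solution
$(\alpha_n,\beta_n,\gamma_n)$ of
\begin{align}
 \alpha_n&=(1-t^2/q^2)\alpha_{n-1}+t(1+t/q)\beta_{n-1}+t\gamma_{n-1},
   \tag{R1}\label{R1}\\
 \beta_n&=t\alpha_n+(1-t^2)(1+t/q)\beta_{n-1},\tag{R2}\label{R2}\\
 \gamma_n&=t\alpha_n+(1-t^2)\gamma_{n-1},\tag{R3}\label{R3}
\end{align}
where $n\ge1$ and $t=q^{2n}$. The three identities are thus proved
together, with no automaton, no equation of high order and no appeal to
Slater's list.

We quote only the following classical formulas: Euler's identities
\cite[Corollary 2.2]{Andrews}
\begin{equation}\label{eq:Euler}
 \frac1{(y;q)_\infty}=\sum_{i\ge0}\frac{y^i}{(q;q)_i},\qquad
 (-y;q)_\infty=\sum_{i\ge0}\frac{q^{\binom i2}y^i}{(q;q)_i},
\end{equation}
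the $q$-binomial theorem \cite[Theorem 3.3]{Andrews} for
$(-q^{1-2n}z;q^2)_{2n}$, which reads
\begin{equation}\label{eq:J}
 J_n(z):=(-qz,-q/z;q^2)_n=\sum_{r\in\bbZ}q^{r^2}z^r\qb{2n}{n+r},
\end{equation}
and the quintuple product identity \cite[\S1.7.3]{Sills}
\begin{equation}\label{eq:quint}
\begin{aligned}
 \sum_{r\in\bbZ}\vep(r)\,p^{r(r-1)/6}y^r
 &=(p,-y,-p/y;p)_\infty(py^2,p/y^2;p^2)_\infty\\
 &=\frac{(p,y^2,p/y^2;p)_\infty}{(y,p/y;p)_\infty}.
\end{aligned}
\end{equation}

Several ingredients come from earlier work. The equations \eqref{eq:F}
below are a condensed form of the system in \cite[\S4.1]{TT}, although we
derive them directly. The weight in $P_n^{(a)}$ corresponds to division by
$(x;q^2)_\infty$. This is the first substitution of \cite[\S4.2]{TT}, and
the device goes back at least to Andrews \cite{Andrews68}. The equality
$P^{(a)}_n=S^{(a)}_n$ is equivalent to the formula for $g^{(a)}_L$ in
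\cite[\S4.2]{TT}. Replacing the powers of an auxiliary variable by powers
of $q$, as we do in \S\ref{sect:Q}, is an idea of Rogers \cite{Rogers},
and \eqref{eq:J} is also used in Bressoud's proof \cite{Bressoud} of the
Rogers--Ramanujan identities. What appears to be new is the coupled
recurrence \eqref{R1}--\eqref{R3} and the direct passage it gives from
Nandi's partitions to the quintuple product.

\subsection*{Organization of the paper}
In \S\ref{sect:N} we sort Nandi's partitions by their smallest part.
In \S\ref{sect:rec} we verify the recurrence for $P$, $Q$ and $S$, and in
\S\ref{sect:proof} we take the limit. Appendix \ref{sect:app}, which is
independent of the rest, gives a short proof of the general theorem of
\cite{TT} on regularly linked sets.

\section{Nandi's partitions $\cN$}\label{sect:N}

In this section the parts of a partition are listed in \emph{increasing}
order. We write $\mu+c$ for the result of adding $c$ to every part of
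$\mu$, and likewise for sets of partitions. Put
\[
 \cN_0:=\cN_1\cap\cN_2,\qquad w_k:=(2,4,\dots,2k,2k+3)\quad(k\ge0),
\]
so that $w_0=(3)$ and $w_{k+1}=(2,\,w_k+2)$.

\subsection{Forbidden runs and prefixes}

\begin{lemm}\label{lemm:runs}
A partition lies in $\cN$ if and only if it has none of the runs
\[
\begin{array}{ll}
 (j,j+1),\ (j,j,j),\ (j,j,j+2), & \\
 \quad(j,j+2,j+2),\ (j,j+3,j+3) & (j\text{ arbitrary}),\\[1mm]
 (j,j,j+3) & (j\text{ even}),\\[1mm]
 (j,j+4,j+4),\ (j,\,j,\,w_k+(j+1)) & (j\text{ odd},\ k\ge0).
\end{array}
\]
An element of $\cN$ lies in $\cN_a$ if and only if it has none of the
prefixes
\[
\begin{array}{ll@{\qquad}ll}
 a=0: & (1),\ (2,2),\ (3,3); & a=1: & (1);\\
 a=2: & (1,1),\ (2,2),\ (3,3); & a=3: & (1),\ (2,2),\ w_k\ (k\ge0).
\end{array}
\]
\end{lemm}

\begin{proof}
The runs with $j$ arbitrary express \Na1--\Na3, and the run with $j$ even
expresses \Na4. For $j$ odd, the run $(j,j+4,j+4)$ and the case $k=0$
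express \Na5. Condition \Na6 forbids $(j,j,w_k+(j+1))$ for $k\ge1$ and all
$j$. For $j$ even this is redundant, since the run starts with
$(j,j,j+3)$.

As $(1,2)$, $(2,3)$ and $(1,3,3)$ are forbidden, a repeated part $\le3$ of
$\la\in\cN$ must be its smallest part. If $m_1(\la)=0$ and $m_2(\la)\le1$,
then $\la$ has a run $w_k$ only if it has the prefix $w_k$ (for $k=0$, use
again that $(2,3)$ is forbidden). This gives the second assertion.
\end{proof}

In particular, for any partition $\mu$ we have $\mu\in\cN$ if and only if
$\mu+2\in\cN$.

\subsection{Removing the smallest part}

Let $F_a=F_a(x):=\sum_{\la\in\cN_a}x^{\ell(\la)}q^{|\la|}$. A prime denotes
the substitution $x\mapsto xq^2$. Thus $F_a'$ and $F_a''$ are the
generating functions of $\cN_a+2$ and $\cN_a+4$.

\begin{prop}
We have
\begin{equation}\label{eq:F}
\begin{aligned}
 F_0&=F_1'+xq^2F_0'+xq^3F_2'', &\qquad F_2&=F_0+xqF_2',\\
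 F_1&=F_0+x^2q^4F_1''+x^2q^6F_3'', & F_3&=F_1'+xq^2F_3'.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
The elements of $\cN$ with no part $\le3$ form the set $\cN_1+2$. Any other
element is $(h,\mu)$, where the \emph{head} $h$ is $(j)$ or $(j,j)$ with
$j\le3$, and $\mu\in\cN$ has all parts $>j$. Conversely, such a pair
$(h,\mu)$ lies in $\cN$ exactly when no forbidden run starts in $h$.
Lemma \ref{lemm:runs} therefore gives the following table.
\[
\begin{array}{c|l|l}
 h & \text{prefixes that $\mu$ must avoid} & \text{equivalently}\\ \hline
 (1)   & (2),\ (3,3),\ (4,4),\ (5,5) & \mu\in\cN_2+2\\
 (2)   & (3),\ (4,4),\ (5,5)         & \mu\in\cN_0+2\\
 (3)   & (4),\ (5,5),\ (6,6),\ (7,7) & \mu\in\cN_2+4\\
 (2,2) & (3),\ (4),\ (5)             & \mu\in\cN_1+4\\
 (3,3) & (4),\ (5),\ (6,6),\ w_k+4\ \ (k\ge0) & \mu\in\cN_3+4
\end{array}
\]
The set $\cN_0$ consists of $\cN_1+2$ and the elements of $\cN$ with head
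$(2)$ or $(3)$. Adding to $\cN_0$ those with head $(1)$ gives $\cN_2$.
Adding instead those with head $(2,2)$ or $(3,3)$ gives $\cN_1$. This
proves the equations for $F_0$, $F_2$ and $F_1$.

Finally, $\cN_3$ consists of $\cN_1+2$ and those $(2,\nu+2)$, with
$\nu\in\cN_0$, that have no prefix $w_{k+1}$ $(k\ge0)$. The last condition
says that $\nu$ has no prefix $w_k$. Since $\cN_3\subseteq\cN_0$, the
possible $\nu$ are exactly the elements of $\cN_3$.
\end{proof}

\section{Three solutions of one recurrence}\label{sect:rec}

In this section $n\ge1$ and $t=q^{2n}$.

\subsection{The weighted partitions}

\begin{prop}\label{prop:P}
The triple $(\alpha_n,\beta_n,\gamma_n)=(P^{(1)}_n,P^{(2)}_n,P^{(3)}_n)$
satisfies \eqref{R1}--\eqref{R3}.
\end{prop}

\begin{proof}
The right column of \eqref{eq:F} gives $F_0'=F_2'-xq^3F_2''$ and
$xq^4F_3''=F_3'-F_1''$. Hence the left column becomes
\begin{equation}\label{eq:F2}
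\begin{aligned}
 F_0&=F_1'+xq^2F_2'+xq^3(1-xq^2)F_2'',\\
 F_1&=F_0+xq^2F_3'-xq^2(1-xq^2)F_1''.
\end{aligned}
\end{equation}
For $a=1,2,3$, \eqref{eq:Euler} gives
\[
 G_a(x):=\frac{F_a(x)}{(x;q^2)_\infty}
 =\sum_{m\ge0}\frac{P^{(a)}_mx^m}{(q^2;q^2)_m}.
\]
Division by $(xq^2;q^2)_\infty$ turns $F_a$, $F_a'$ and $(1-xq^2)F_a''$
into $(1-x)G_a(x)$, $G_a(xq^2)$ and $G_a(xq^4)$. If we then take the
coefficient of $x^n/(q^2;q^2)_n$, the combined effect is
\begin{align*}
 F_a&\mapsto P^{(a)}_n-(1-t)P^{(a)}_{n-1}, &
 xq^2F_a'&\mapsto(1-t)\,t\,P^{(a)}_{n-1},\\
 F_a'&\mapsto tP^{(a)}_n, &
 xq^4(1-xq^2)F_a''&\mapsto(1-t)\,t^2P^{(a)}_{n-1}.
\end{align*}
By \eqref{eq:F2}, $F_0$ is sent to
$\delta:=t\alpha_n+(1-t)t(1+t/q)\beta_{n-1}$. The equation for $F_1$ in
\eqref{eq:F2} and those for $F_2,F_3$ in \eqref{eq:F} are sent to
\begin{align*}
 \alpha_n-(1-t)\alpha_{n-1}
   &=\delta+(1-t)\big(t\gamma_{n-1}-(t^2/q^2)\alpha_{n-1}\big),\\
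 \beta_n-(1-t)\beta_{n-1}&=\delta+(1-t)(t/q)\beta_{n-1},\\
 \gamma_n-(1-t)\gamma_{n-1}&=t\alpha_n+(1-t)t\gamma_{n-1}.
\end{align*}
These are $(1-t)$ times \eqref{R1}, then \eqref{R2} and \eqref{R3}.
\end{proof}

\subsection{The alternating sums}\label{sect:Q}

Define a $\bbQ(q)$-linear functional on Laurent polynomials in $z$ by
\[
 \ev{z^r}:=\vep(r)\,q^{2r(2r+1)/3}.
\]
By \eqref{eq:J}, for all $m\ge0$,
\begin{equation}\label{eq:QJ}
 Q^{(1)}_m=\ev{J_m(z)},\qquad
 Q^{(2)}_m=\ev{J_m(q^{-2}z)},\qquad
 Q^{(3)}_m=\ev{J_m(q^2z)}.
\end{equation}

\begin{lemm}\label{lemm:refl}
If $f(z)=f(1/z)$, then
\[
 \ev{z^{-1}f(q^2z)}=0,\qquad \ev{zf(q^{-2}z)}=q^2\ev{f(q^{-2}z)}.
\]
\end{lemm}

\begin{proof}
The quantity $\ev{z^{-1}(q^2z)^r}=\vep(r-1)q^{(4r^2+2)/3}$ is an odd
function of $r$, which gives the first formula. Since
$\vep(r+1)=\vep(-r)$, we have
\[
 \ev{z(q^{-2}z)^r}=\vep(r+1)q^{(4r^2+4r+6)/3}=q^2\ev{(q^{-2}z)^{-r}},
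\]
which gives the second.
\end{proof}

\begin{prop}\label{prop:Q}
The triple $(\alpha_n,\beta_n,\gamma_n)=(Q^{(1)}_n,Q^{(2)}_n,Q^{(3)}_n)$
satisfies \eqref{R1}--\eqref{R3}.
\end{prop}

\begin{proof}
Put
\[
 K(z):=(-q^3z;q^2)_{n-1}\big(-\tfrac1{qz};q^2\big)_n
      =\tfrac1{qz}(-qz;q^2)_n(-q/z;q^2)_{n-1}.
\]
Comparing factors, we find
\begin{align*}
 K(z)&=\Big(1+\frac t{q^3z}\Big)J_{n-1}(q^2z), &
 J_n(q^2z)&=(1+qtz)K(z),\\
 K(z)&=\Big(\frac1{qz}+\frac t{q^2}\Big)J_{n-1}(z), &
 J_n(z)&=(qz+t)K(z).
\end{align*}
Each $J_m$ is invariant under $z\mapsto1/z$. So the top left formula,
\eqref{eq:QJ} and Lemma \ref{lemm:refl} give
\[
 \ev{K(z)}=\gamma_{n-1},\qquad \ev{K(1/z)}=(1+t/q)\beta_{n-1}.
\]
The other three formulas give
\begin{align*}
 J_n(z)&=(1-t^2/q^2)J_{n-1}(z)+tK(1/z)+tK(z),\\
 J_n(q^{-2}z)&=tJ_n(z)+(1-t^2)K(1/z),\\
 J_n(q^2z)&=tJ_n(z)+(1-t^2)K(z).
\end{align*}
Indeed, both sides of the first line equal
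$\big(1+t^2/q^2+t(z+z^{-1})/q\big)J_{n-1}(z)$. The third line is
$1+qtz=t(qz+t)+(1-t^2)$ multiplied by $K(z)$, and the second is the third
with $z\mapsto1/z$. Applying the functional to the three lines yields
\eqref{R1}--\eqref{R3}.
\end{proof}

\subsection{The single sums}

This subsection is needed only for the double sums $N_a$, and not for
Nandi's partition identities themselves.

\begin{prop}\label{prop:S}
The triple $(\alpha_n,\beta_n,\gamma_n)=(S^{(1)}_n,S^{(2)}_n,S^{(3)}_n)$
satisfies \eqref{R1}--\eqref{R3}.
\end{prop}

\begin{proof}
For $0\le j\le n$, let $T_j$ be the $j$-th term of $S^{(1)}_n$ and put
$u=q^{2j}$. The $j$-th terms of $\alpha_n,\beta_n,\gamma_n$ are
\[
 T_j,\qquad uT_j,\qquad \frac{u(1+qt)}{1+qu}\,T_j.
\]
Those of $(1+t/q)\alpha_{n-1}$, $(1+t/q)\beta_{n-1}$, $\gamma_{n-1}$
(zero for $j=n$) are
\[
 \frac{(u-t)T_j}{(1-t^2)u},\qquad
 \frac{(u-t)T_j}{1-t^2},\qquad
 \frac{(u-t)T_j}{(1-t^2)(1+qu)}.
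\]
Hence \eqref{R2} and \eqref{R3} hold term by term. In \eqref{R1}, the
$j$-th term of the left side minus that of the right side is
\[
 T_j-\frac{(u-t)T_j}{1-t^2}\Big(\frac{1-t/q}u+t+\frac t{1+qu}\Big)
 =\frac{t\,T_j}{1-t^2}\Big(\frac{1-u^2}u+\frac{u-t}{qu(1+qu)}\Big).
\]
Put $T_{n+1}:=0$ and $U_j:=(q^{-2j}-q^{2j})T_j$. From
\[
 T_{j+1}=-\frac{q(u-t)}{(1-q^4u^2)(1+qu)}\,T_j
\]
we see that the difference above is $t(U_j-U_{j+1})/(1-t^2)$. Its sum over
$0\le j\le n$ vanishes because $U_0=U_{n+1}=0$.
\end{proof}

\section{A proof of Nandi's identities}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{theo:finite}]
All nine quantities equal $1$ at $n=0$. The equations
\eqref{R1}--\eqref{R3} determine $(\alpha_n,\beta_n,\gamma_n)$ from
$(\alpha_{n-1},\beta_{n-1},\gamma_{n-1})$. So the theorem follows by
induction from Propositions \ref{prop:P}, \ref{prop:Q} and \ref{prop:S}.
\end{proof}

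\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $n\to\infty$ in $\bbZ[[q]]$. The terms of $P^{(a)}_n$, $Q^{(a)}_n$ and
$S^{(a)}_n$ are divisible by $q^{|\la|}$, $q^{7r(r-1)/3+br}$ and $q^{j^2}$
respectively, for every $n$, so the limits may be taken term by term.
First,
\[
 P^{(a)}_n\to\sum_{\la\in\cN_a}q^{|\la|}.
\]
Next, $\qb{2n}{n+r}\to1/(q^2;q^2)_\infty$. Hence \eqref{eq:quint} with
$(p,y)=(q^{14},q^b)$ gives
\[
 Q^{(a)}_n\to
 \frac{(q^{2b},q^{14-2b},q^{14};q^{14})_\infty}
      {(q^2;q^2)_\infty\,(q^b,q^{14-b};q^{14})_\infty}.
\]
For $b=3,1,5$ these are the three products in the theorem. Finally, by
\eqref{eq:Euler},
\begin{align*}
 S^{(a)}_n&\to\sum_{j\ge0}\frac{(-1)^jq^{j^2+2\tau j}}{(q^2;q^2)_j}
   (-q^{2j+1+\sigma};q)_\infty\\
 &=\sum_{i,j\ge0}
   \frac{(-1)^jq^{j^2+2\tau j+\binom i2+(2j+1+\sigma)i}}
        {(q;q)_i(q^2;q^2)_j}=N_a.
\end{align*}
The three limits agree by Theorem \ref{theo:finite}.
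\end{proof}

\begin{rema}
After $q\mapsto-q$, the equalities $\lim Q^{(a)}_n=\lim S^{(a)}_n$ are
equivalent to Slater's identities \cite[(117), (118), (119)]{Slater}. These
are an input to the proof in \cite{TT} and a by-product of the present one.
\end{rema}

\appendix

\section{Regularly linked sets}\label{sect:app}

The proof of Theorem \ref{theo:main} in \cite{TT} rests on a general
theorem, which we did not need. For completeness we show that it, too, can
be proved without the Murray--Miller elimination used there. The system
\eqref{eq:system} is obtained as in \cite{TT}, and the last step is a
standard dimension count.

Fix $m\ge1$, a nonempty finite set $I$ of partitions with parts $\le m$,
and regular languages $X,X'$ of nonempty words over $I$. A sequence
$(i_1,i_2,\dots)$ in $I$ with only finitely many nonempty terms encodes the
partition whose parts are those of all the $i_k+m(k-1)$. This encoding is
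injective. Let $\cC$ be the set of partitions encoded by the sequences with
no run in $X$ and no prefix in $X'$. Such a set is called \emph{regularly
linked}.

\begin{theo}[{\cite[Theorem 1.5]{TT}}]
From these data one can compute a nontrivial linear $q$-difference equation
for $f(x)=\sum_{\la\in\cC}x^{\ell(\la)}q^{|\la|}$.
\end{theo}

\begin{proof}
Regular languages are effectively closed under union and concatenation
\cite[Chapter 1]{Sipser}, so we can construct a deterministic finite
automaton recognizing $I^*XI^*\cup X'I^*$. Number its non-accepting states
$1,\dots,d$, with $1$ the start state. Let $f_v(x)$ be the generating
function of the partitions whose code, read from the state $v$, never leads
to an accepting state. Then $f_1=f$. Removing the first letter of the code
gives, for the column vector $\mathbf f=(f_v)_v$,
\begin{equation}\label{eq:system}
 \mathbf f(x)=M(x)\,\mathbf f(xq^m),
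\end{equation}
where $M_{vw}(x)$ is the sum of $x^{\ell(i)}q^{|i|}$ over the letters $i$
leading from $v$ to $w$. Hence
$f(xq^{mk})=\rho_k\,\mathbf f(xq^{md})$ for $0\le k\le d$, where $\rho_k$
is the first row of $M(xq^{mk})\cdots M(xq^{m(d-1)})$ (the identity matrix
if $k=d$). The $d+1$ vectors $\rho_k\in\bbQ(x,q)^d$ are linearly dependent.
Gaussian elimination finds $c_k\in\bbZ[x,q]$, not all zero, with
$\sum_kc_k\rho_k=0$. Then $\sum_kc_kf(xq^{mk})=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews68} G.~E. Andrews,
\emph{On partition functions related to Schur's second partition theorem},
Proc. Amer. Math. Soc. \textbf{19} (1968), 441--444.

\bibitem{Andrews} G.~E. Andrews,
\emph{The theory of partitions}, Addison-Wesley, Reading, MA, 1976.

\bibitem{BKRS} K.~Baker, S.~Kanade, M.~C. Russell and C.~Sadowski,
\emph{Principal subspaces of basic modules for twisted affine Lie algebras,
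$q$-series multisums, and Nandi's identities}, arXiv:2208.14581.

\bibitem{Bressoud} D.~M. Bressoud,
\emph{An easy proof of the Rogers--Ramanujan identities},
J. Number Theory \textbf{16} (1983), 235--241.

\bibitem{Nandi} D.~Nandi,
\emph{Partition identities arising from the standard $A_2^{(2)}$-modules of
level 4}, Ph.D. thesis, Rutgers University, 2014.

\bibitem{Rogers} L.~J. Rogers,
\emph{On two theorems of combinatory analysis and some allied identities},
Proc. London Math. Soc. (2) \textbf{16} (1917), 315--336.

\bibitem{Schur} I.~Schur,
\emph{Ein Beitrag zur additiven Zahlentheorie und zur Theorie der
Kettenbr\"uche}, S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl. (1917), 302--321.

\bibitem{Sills} A.~V. Sills,
\emph{An invitation to the Rogers--Ramanujan identities},
CRC Press, Boca Raton, FL, 2018.

\bibitem{Sipser} M.~Sipser,
\emph{Introduction to the theory of computation}, 3rd ed.,
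Course Technology, Boston, MA, 2013.

\bibitem{Slater} L.~J. Slater,
\emph{Further identities of the Rogers--Ramanujan type},
Proc. London Math. Soc. (2) \textbf{54} (1952), 147--167.

\bibitem{TT} M.~Takigiku and S.~Tsuchioka,
\emph{A proof of conjectured partition identities of Nandi},
Amer. J. Math. \textbf{146} (2024); arXiv:1910.12461.

\bibitem{TT2} M.~Takigiku and S.~Tsuchioka,
\emph{A generalization of partition identities of G\"ollnitz--Gordon,
Rogers--Ramanujan and Nandi}, arXiv:2606.31821.

\end{thebibliography}

\end{document}
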